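\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf X}

\begin{document}

\title[A short proof of polynomial deceleration]{A short proof of polynomial
deceleration for a system of cubic nonlinear Schr\"odinger equations in one
space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kita, Masaki, Segata and Uriya determined the large time behavior of a
triangular system of cubic Schr\"odinger equations whose second component can
decay more slowly than a free wave, by a power of time. We give a short,
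self-contained proof of their theorem. The second component is bounded directly
by the Gagliardo--Nirenberg and Gronwall inequalities, with no continuity
argument and no asymptotic information. The asymptotics of both components then
follow from a single integration, after the solution is pulled back by the flow
of the limit ODE. We also give a short proof of their result on the final state
problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A triangular system of cubic NLS equations}
We study solutions $u=(u_1,u_2):\R\times\R\to\C^2$ of
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&\mathcal Lu_1=N_1(u):=3\lambda_1|u_1|^2u_1,\\
&\mathcal Lu_2=N_2(u):=\lambda_6\,(2|u_1|^2u_2+u_1^2\overline{u_2}),
\end{aligned}
\right.
\end{equation}
where $\mathcal L=i\pt_t+\frac12\pt_x^2$ and the real coefficients satisfy
\begin{equation}\label{cond}
(\lambda_6-\lambda_1)(\lambda_6-3\lambda_1)<0 .
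\end{equation}
Put $\eta=3\lambda_1-2\lambda_6$. Then \eqref{cond} says that
$\lambda_6^2>\eta^2$, and we set $\mu=\sqrt{\lambda_6^2-\eta^2}>0$.

The first equation is the scalar cubic equation. Its small solutions decay at
the free rate $t^{-1/2}$, and the nonlinearity survives only as a logarithmic
phase. This is due to Ozawa \cite{Oz} for the final state problem and to Hayashi
and Naumkin \cite{HN} for the Cauchy problem. Other proofs appear in
\cite{LS,KP,IT}.

For systems the amplitude can change as well, and one expects the profile to
follow the ODE $i\pt_tF=t^{-1}N(F)$. Katayama and Sakoda \cite{KS} and Masaki
\cite{Ma} proved this for classes of systems in which the free decay rate
persists. Masaki, Segata and Uriya \cite{MSU} treated \eqref{NLS} when
\eqref{cond} fails. In that range $u_2$ loses at most a logarithm against the
free rate. Under \eqref{cond}, Kita, Masaki, Segata and Uriya \cite{KMSU} showed
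that $u_2$ can lose a power of $t$. A loss of this kind was recently obtained in
\cite{MSU2} for a different, fully coupled system, with exponentially weighted
data and a shrinking radius of analyticity.

The aim of this paper is to simplify the proof of the results of \cite{KMSU}.

\subsection{Main result}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$. Let
$\langle x\rangle=(1+x^2)^{1/2}$ and $\|f\|_{H^{0,1}}=\|\langle x\rangle f\|_2$.
Unless stated otherwise, $C$ and the constants implicit in $\lesssim$ depend only
on $\lambda_1,\lambda_6$. The value of $C$ may change from line to line, also in
exponents. Let $\F$ be the unitary Fourier transform and
$U(t)=e^{it\pt_x^2/2}$. For $t>0$ we have $U(t)=M(t)D(t)\F M(t)$, where
\[
M(t)f=e^{\frac{ix^2}{2t}}f,\qquad
(D(t)f)(x)=t^{-\frac12}e^{-\frac{i\pi}4}f(x/t).
\]
Finally, $J=J(t)=x+it\pt_x=U(t)xU(-t)$.

Given functions $W_1,W_2$ on $\R$, define the profile $F=(F_1,F_2)$ by
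\begin{equation}\label{F}
F_1(t)=W_1e^{-3i\lambda_1|W_1|^2\log t},\qquad
F_2(t)=\widetilde W_2(t)e^{-3i\lambda_1|W_1|^2\log t}.
\end{equation}
Here $\widetilde W_2=W_2$ where $W_1=0$, and elsewhere
\begin{equation}\label{Wpm}
\begin{aligned}
\widetilde W_2(t)&=W_+t^{\mu|W_1|^2}+W_-t^{-\mu|W_1|^2},\\
W_\pm&=\frac1{2\mu}\Big((\mu\pm i\eta)W_2
\mp i\lambda_6\frac{W_1^2}{|W_1|^2}\overline{W_2}\Big).
\end{aligned}
\end{equation}
The following is the main theorem of \cite{KMSU}.

\begin{theo}\label{T1}
There is $\eps_0>0$ with the following property. Let
$u_{1,0},u_{2,0}\in H^1\cap H^{0,1}$ and
$\eps_j=\|u_{j,0}\|_{H^1}+\|u_{j,0}\|_{H^{0,1}}$. Suppose that
$\eps_1\le\eps_0$, while $\eps_2$ is arbitrary. Then \eqref{NLS} has a unique
solution $u\in C(\R;H^1\cap H^{0,1})^2$ with $u_j(0)=u_{j,0}$. For all $t\in\R$,
\begin{equation}\label{bounds}
\begin{gathered}
\|u_j(t)\|_{H^1}+\|Ju_j(t)\|_2\lesssim\eps_j\langle t\rangle^{C\eps_1^2}
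\qquad(j=1,2),\\
\|u_1(t)\|_\infty\lesssim\eps_1\langle t\rangle^{-\frac12},\qquad
\|u_2(t)\|_\infty\lesssim\eps_2\langle t\rangle^{-\frac12+C\eps_1^2}.
\end{gathered}
\end{equation}
Moreover, there are bounded continuous functions $W_1,W_2$ such that
\begin{equation}\label{asymp}
\|u_j(t)-M(t)D(t)F_j(t)\|_\infty\lesssim\eps_jt^{-\frac34+C\eps_1^2}
\qquad(t\ge1,\ j=1,2).
\end{equation}
\end{theo}

The proof in \cite{KMSU} starts from the asymptotics of $u_1$. It diagonalizes
the resulting $2\times2$ system for the profile of $u_2$ and its conjugate,
treating the zeros of $W_1$ separately. This representation gives an $L^\infty$
bound, which is fed into a second continuity argument with an auxiliary large
time. A further argument shows that the limiting coefficients come from a single
function $W_2$. We replace these steps by two observations.

First, the bounds on $u_2$ need no knowledge of its asymptotics. The norm
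$\|u_2\|_2$ can be estimated by itself. The Gagliardo--Nirenberg inequality
bounds $\|u_2\|_\infty$ by the geometric mean of this known norm and the unknown
weighted norm. So the energy inequality is linear in the unknown, and Gronwall's
lemma applies (Lemma \ref{L:u2}).

Second, the differential of the flow of the limit ODE grows only like
$t^{C\eps_1^2}$, whereas the error in the ODE is $O(t^{-5/4+C\eps_1^2})$. Hence
the profile, pulled back by this flow, converges. This gives $W_1$ and $W_2$
together, uniformly in the frequency and with no case distinction.

The tools themselves are classical. Lemmas \ref{L:basic} and \ref{L:u1} are the
argument of Hayashi and Naumkin \cite{HN}, included for completeness. Identity
\eqref{Al} below is Alekseev's nonlinear variation of constants formula
\cite{Al}. Comparison with trajectories of a limit system is a familiar device
in modified scattering; see \cite{HPTV,KS,Ma}. The explicit solution
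\eqref{F}--\eqref{Wpm} of the ODE is from \cite{KMSU}. The only result we use
without proof is the standard local existence theorem.

\begin{rem}
Condition \eqref{cond} is used only to write the flow \eqref{flow} in the form
\eqref{F}--\eqref{Wpm}. With $F$ defined by \eqref{flow}, the proof works for
all real $\lambda_1,\lambda_6$. It then also yields the logarithmic and the
oscillating profiles of \cite{MSU}.
\end{rem}

The second theorem of \cite{KMSU} shows that the slow decay does occur. We prove
it too. Put $u_{\mathrm{ap},j}=M(t)D(t)F_j(t)$.

\begin{theo}\label{T2}
Let $\nu\in(\frac12,1)$ and $\delta\in(0,\nu-\frac12)$, and put $\nu_1=\nu$,
$\nu_2=\nu-\delta$. Let $W_1,W_2\in H^2$, with $\|W_1\|_{H^2}$ small in terms of
$\nu$ and $\delta$. Then \eqref{NLS} has a solution with
$u_j,Ju_j\in C([1,\infty);L^2)$ and
\begin{equation}\label{final}
\|u_j-u_{\mathrm{ap},j}\|_2+t^{\frac14}\|u_j-u_{\mathrm{ap},j}\|_\infty
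\lesssim t^{-\nu_j}\qquad(t\ge1,\ j=1,2),
\end{equation}
where the constant depends also on $\nu,\delta,\|W_2\|_{H^2}$. As $t\to\infty$,
the following hold.
\begin{enumerate}
\item[(i)] $\|u_j-u_{\mathrm{ap},j}\|_\infty=o(\|u_{\mathrm{ap},j}\|_\infty)$
if $W_j\not\equiv0$. If $W_j\equiv0$, then $u_j\equiv0$.
\item[(ii)] If $W_1\not\equiv0$ and $W_+\ne0$ at some maximum point of $|W_1|$,
then both $\|u_2\|_\infty$ and $\|u_{\mathrm{ap},2}\|_\infty$ are comparable to
$t^{-\frac12+\mu\|W_1\|_\infty^2}$.
\item[(iii)] If $W_+=0$ wherever $W_1\neq0$, then in $L^\infty$
\[
u_2=M(t)D(t)\big(t^{-\mu|W_1|^2}W_2e^{-3i\lambda_1|W_1|^2\log t}\big)
+O(t^{-\nu}).
\]
\end{enumerate}
\end{theo}

\begin{rem}
The hypothesis of (ii) holds if $W_1$ and $W_+$ vanish nowhere, as assumed in
\cite{KMSU}. The square in the exponent in (ii) is missing from the statement in
the arXiv version of that paper.
\end{rem}

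Section \ref{S2} contains the whole proof of Theorem \ref{T1}. Theorem \ref{T2}
is proved in Section \ref{S3}.

\section{Proof of Theorem \ref{T1}}\label{S2}

\subsection{Basic estimates}
The system is invariant under $u(t)\mapsto\overline{u(-t)}$, so we consider
$t\ge0$. Put
\[
E_j(t)=\|u_j(t)\|_{H^1}+\|Ju_j(t)\|_2 .
\]
The space $H^1\cap H^{0,1}$ is an algebra on which $U(t)$ is a strongly
continuous group. Hence there is a unique maximal solution
$u\in C([0,T_*);H^1\cap H^{0,1})^2$, and $E_1+E_2$ is unbounded if $T_*<\infty$
(see \cite{Caz}).

For $t\ge1$ let $w=\F U(-t)u$ and $S=S(t)=\F M(t)\F^{-1}$. Then $w$ is $C^1$ in
$t$ with values in $H^1$, and $\|w_j\|_{H^1}\le E_j$. The operator $S$ is a
Fourier multiplier of modulus one. The factorization of $U(t)$ and the identity
$N(MDv)=t^{-1}MDN(v)$ give
\begin{equation}\label{w}
u=MDSw,\qquad i\pt_tw=t^{-1}S^{-1}N(Sw)=:t^{-1}N(w)+R .
\end{equation}

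\begin{lem}\label{L:basic}
For $j=1,2$ and $0\le t<T_*$,
\begin{gather}
(1+t)\|u_j\|_\infty^2\le\|u_j\|_2\,E_j,\label{GN}\\
E_j(t)\le\eps_j+C\int_0^t\big(\|u_1\|_\infty^2E_j
+\|u_1\|_\infty\|u_j\|_\infty E_1\big)\,ds.\label{energy}
\end{gather}
If also $t\ge1$, then
\begin{equation}\label{R}
\|u_j-MDw_j\|_\infty\lesssim t^{-\frac34}E_j,\qquad
\|R_j\|_\infty\lesssim t^{-\frac54}E_1^2E_j .
\end{equation}
\end{lem}

\begin{proof}
Apply $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ to $u_j$ and to $M^{-1}u_j$. Since
$it\pt_xM^{-1}=M^{-1}J$, the two results add up to \eqref{GN}.

Up to conjugation, each monomial of $N_j$ has the factors $u_1,u_1,u_j$. Also
\[
J(f\bar gh)=(Jf)\bar gh-f\,\overline{Jg}\,h+f\bar g\,Jh .
\]
So for $\Gamma=1,\pt_x,J$ we have
$|\Gamma N_j(u)|\lesssim|u_1|^2|\Gamma u_j|+|u_1||u_j||\Gamma u_1|$. These three
operators commute with $\mathcal L$, and Duhamel's formula gives \eqref{energy}.

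From $|e^{ix^2/2t}-1|\le t^{-1/2}|x|$ we get
$\|(S^{\pm1}-1)f\|_2\le t^{-1/2}\|f'\|_2$. The Gagliardo--Nirenberg inequality
then gives
\begin{equation}\label{S}
\|(S^{\pm1}-1)f\|_\infty\lesssim t^{-\frac14}\|f'\|_2 .
\end{equation}
This proves the first bound in \eqref{R}. For the second, write
\[
tR_j=(S^{-1}-1)N_j(Sw)+\big(N_j(Sw)-N_j(w)\big).
\]
In the first term use \eqref{S}, the algebra property of $H^1$ and the unitarity
of $S$ on $H^1$. In the second, replace one factor at a time and use \eqref{S}
and $H^1\subset L^\infty$.
\end{proof}

If $\eps_1=0$, then $u$ is a free solution, and the theorem follows from
\eqref{GN} and \eqref{R} with $(W_1,W_2)=(0,\F u_{2,0})$. So let
$\eps:=\eps_1>0$ be small. Multiplying $u_2$ and $W_2$ by a positive constant
changes neither the system nor the assertions. We may therefore assume that
$\eps_2=\eps$, unless $u_2\equiv0$. In the latter case the argument below
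applies as it stands and gives $W_2=0$.

\subsection{The first component}

\begin{lem}\label{L:u1}
On $[0,T_*)$ we have $\|u_1\|_\infty\lesssim\eps(1+t)^{-1/2}$ and
$E_1\le\eps(1+t)^{C\eps^2}$. For $t\ge1$ we also have
$\|w_1\|_\infty\lesssim\eps$.
\end{lem}

\begin{proof}
Let $B(t)=\sup_{s\le t}(1+s)^{1/2}\|u_1(s)\|_\infty$. By \eqref{energy} and
Gronwall's lemma,
\begin{equation}\label{E1}
E_1(t)\le\eps(1+t)^{C_0B(t)^2}.
\end{equation}
Define $h>0$ by $C_0h^2=1/24$, and suppose that $B(T)\le h$. Then
$E_1\le\eps(1+t)^{1/24}$ on $[0,T]$, and in particular
$\|u_1\|_\infty\lesssim\eps$ for $t\le\min(1,T)$. Since $\overline{w_1}N_1(w)$
is real, \eqref{w} gives $\pt_t|w_1|\le|R_1|$. So for $1\le t\le T$, by
\eqref{R},
\begin{gather*}
\|w_1(t)\|_\infty\lesssim E_1(1)+\eps^3\int_1^t\tau^{-\frac98}\,d\tau
\lesssim\eps,\\
t^{\frac12}\|u_1(t)\|_\infty\lesssim\|w_1(t)\|_\infty+t^{-\frac14}E_1(t)
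\lesssim\eps .
\end{gather*}
Thus $B(T)\le h$ implies $B(T)\le C\eps$. Now $B$ is continuous and
$B(0)\le\eps$, so for small $\eps$ it never reaches $h$. Hence $B\le C\eps$
throughout, and \eqref{E1} gives the bound on $E_1$.
\end{proof}

\subsection{Global bound of the second component}

\begin{lem}\label{L:u2}
On $[0,T_*)$ we have $E_2\lesssim\eps(1+t)^{C\eps^2}$.
\end{lem}

\begin{proof}
By Lemma \ref{L:u1}, $\|N_2(u)\|_2\lesssim\eps^2(1+t)^{-1}\|u_2\|_2$. Duhamel's
formula and Gronwall's lemma give $\|u_2\|_2\le\eps(1+t)^{C\eps^2}$. Hence
\[
E_1^2\|u_2\|_2\le\eps^3(1+t)^{K\eps^2}
\]
for some constant $K\ge1$. By \eqref{GN}, the coupling term in \eqref{energy}
satisfies
\[
\|u_1\|_\infty\|u_2\|_\infty E_1
\lesssim\frac{\eps E_2^{1/2}\cdot E_1\|u_2\|_2^{1/2}}{1+t}
\le\frac{\eps^2E_2+E_1^2\|u_2\|_2}{1+t}.
\]
Since $\eps^3\int_0^t(1+s)^{K\eps^2-1}ds\le\eps(1+t)^{K\eps^2}$, we obtain
\[
E_2(t)\le C\eps(1+t)^{K\eps^2}+C\eps^2\int_0^t\frac{E_2(s)}{1+s}\,ds .
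\]
Gronwall's lemma finishes the proof.
\end{proof}

The last two lemmas show that $T_*=\infty$. Together with \eqref{GN}, they prove
\eqref{bounds}.

\subsection{Asymptotic behavior}
We regard $\C^2$ as a real vector space. For $a\in\C$, let $A(a)$ be the
$\R$-linear map
\[
A(a)b=i\eta|a|^2b-i\lambda_6a^2\bar b .
\]

\begin{lem}\label{L:flow}
The ODE $iz'=N(z)$ on $\C^2$ has the global flow
\begin{equation}\label{flow}
\Phi_s(a,b)=e^{-3i\lambda_1|a|^2s}\big(a,\ e^{sA(a)}b\big).
\end{equation}
The profile \eqref{F} equals $\Phi_{\log t}(W_1,W_2)$. The differential of the
flow satisfies
\begin{equation}\label{dflow}
\|d\Phi_s(z)\|\lesssim(1+|s||z|^2)\,e^{C|s||z_1|^2}\qquad(s\in\R,\ z\in\C^2).
\end{equation}
\end{lem}

\begin{proof}
The first equation gives $z_1=e^{-3i\lambda_1|a|^2s}a$. The substitution
$z_2=e^{-3i\lambda_1|a|^2s}\zeta$ turns the second into $\zeta'=A(a)\zeta$. This
proves \eqref{flow}.

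Direct multiplication gives $A(a)^2=(\lambda_6^2-\eta^2)|a|^4=\mu^2|a|^4$.
Hence, for $a\neq0$,
\[
e^{sA(a)}=\sum_\pm\frac12\Big(1\pm\frac{A(a)}{\mu|a|^2}\Big)e^{\pm\mu|a|^2s},
\]
which is \eqref{Wpm}. For $a=0$ we have $e^{sA(a)}=1$.

Finally, $\|A(a)\|\lesssim|a|^2$ and $\|dA(a)\|\lesssim|a|$. By the power
series, the differential of the matrix exponential at $P$ has norm at most
$e^{\|P\|}$. Differentiating \eqref{flow} gives \eqref{dflow}.
\end{proof}

\begin{proof}[Proof of \eqref{asymp}]
For $\tau\ge t\ge1$ define, pointwise in $\xi$,
\[
G(t,\tau)=\Phi_{\log(t/\tau)}\big(w(\tau)\big).
\]
Differentiating the group law gives $\pt_s\Phi_s(z)=d\Phi_s(z)[-iN(z)]$. So the
term $\tau^{-1}N(w)$ in \eqref{w} cancels, and
\begin{equation}\label{Al}
\pt_\tau G(t,\tau)=d\Phi_{\log(t/\tau)}\big(w(\tau)\big)\,[-iR(\tau)].
\end{equation}
By Lemmas \ref{L:u1} and \ref{L:u2}, $|w_1(\tau)|\lesssim\eps$ and
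$|w(\tau)|\lesssim\eps\tau^{C\eps^2}$. Also $|\log(t/\tau)|\le\log\tau$ and
$\eps^2\log\tau\le\tau^{\eps^2}$. By \eqref{dflow}, the differential in
\eqref{Al} is therefore $O(\tau^{C\eps^2})$. With \eqref{R} we get
\begin{equation}\label{dG}
\|\pt_\tau G(t,\tau)\|_\infty\lesssim\eps^3\tau^{-\frac54+C\eps^2},
\end{equation}
which is integrable in $\tau$ for small $\eps$.

In particular, $G(1,\tau)$ converges uniformly as $\tau\to\infty$ to a bounded
continuous function $W=(W_1,W_2)$. By the group law,
\[
G(t,\tau)=\Phi_{\log t}\big(G(1,\tau)\big)\longrightarrow\Phi_{\log t}(W)=F(t).
\]
Since $G(t,t)=w(t)$, integrating \eqref{dG} over $[t,\infty)$ gives
\[
\|w(t)-F(t)\|_\infty\lesssim\eps^3t^{-\frac14+C\eps^2}.
\]
Apply $M(t)D(t)$ and use the first bound in \eqref{R}. This gives \eqref{asymp}
and completes the proof of Theorem \ref{T1}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

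As in \cite{HN2,KMSU}, we apply the contraction principle to the difference
between the solution and the profile. A time-dependent norm lets us estimate
this difference and its derivative together.

In this section constants may depend on $\nu$ and $\delta$. Decreasing $\delta$
strengthens the conclusion, so we assume that $\delta\le1/4$. Let $\eps>0$ be
small and $\|W_1\|_{H^2}\le\eps$. After multiplying $W_2$ by a positive
constant, we may assume that $\|W_2\|_{H^2}\le\eps$ as well.

\subsection{The integral equation}
Put $\mathcal If(t)=\int_t^\infty f(\tau)\,d\tau/\tau$. We look for
$u=MD(F+y)$, so that $w=S^{-1}(F+y)$. By Lemma \ref{L:flow},
$i\pt_tF=t^{-1}N(F)$. Hence \eqref{w} holds if
$w=F+i\mathcal I[S^{-1}N(F+y)-N(F)]$, that is, if
\begin{equation}\label{Psi}
y=\Psi(y):=(S-1)F+iS\,\mathcal I\big[S^{-1}N(F+y)-N(F)\big].
\end{equation}
Here $S^{-1}$ is evaluated at the time of integration. For $t\ge1$ define
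\[
\|f\|_{(t)}=\|f\|_2+t^{-\frac12}\|f'\|_2,\qquad
[g]_t=\|g\|_\infty+t^{-\frac14}\|g'\|_2 .
\]
Let $\X$ be the Banach space of all $y\in C([1,\infty);H^1)^2$ with
\[
\|y\|_\X=\max_{j=1,2}\,\sup_{t\ge1}\,t^{\nu_j}\|y_j(t)\|_{(t)}<\infty .
\]
The operators $S^{\pm1}$ are isometries of $\X$.

\subsection{Estimates on the norms and the profile}

\begin{lem}\label{L:norm}
For $t\ge1$,
\begin{gather}
\|f\|_\infty\le t^{\frac14}\|f\|_{(t)},\qquad
[f]_t\le2t^{\frac14}\|f\|_{(t)},\qquad
\|fg\|_{(t)}\le\|f\|_{(t)}[g]_t,\label{prod}\\
\|(S^{\pm1}-1)f\|_{(t)}\lesssim t^{-1}\|f\|_{H^2}.\label{S2b}
\end{gather}
Moreover, $\mathcal I$ is bounded on $\X$.
\end{lem}

\begin{proof}
The first bound in \eqref{prod} is the Gagliardo--Nirenberg inequality, and it
implies the second. It also gives
$t^{-1/2}\|fg'\|_2\le\|f\|_{(t)}\,t^{-1/4}\|g'\|_2$, so the third follows from
the Leibniz rule. For \eqref{S2b}, use $|e^{ix^2/2t}-1|\le x^2/t$ on $f$ and
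$|e^{ix^2/2t}-1|\le t^{-1/2}|x|$ on $f'$. Finally,
$\|f\|_{(t)}\le(\tau/t)^{1/2}\|f\|_{(\tau)}$ for $\tau\ge t$, and since
$\nu_j>1/2$,
\[
\int_t^\infty(\tau/t)^{\frac12}\tau^{-\nu_j-1}\,d\tau
=\frac{t^{-\nu_j}}{\nu_j-\frac12}.\qedhere
\]
\end{proof}

\begin{lem}\label{L:F}
If $\eps$ is small, then for $t\ge1$
\[
\|F\|_{H^2}+\|N(F)\|_{H^2}\lesssim\eps t^{1-\nu},\qquad
[F_1]_t\lesssim\eps,\qquad[F_2]_t\lesssim\eps t^\delta .
\]
\end{lem}

\begin{proof}
Since $H^2$ is an algebra, $f\mapsto|W_1|^2f$ and $f\mapsto A(W_1)f$ are
$\R$-linear operators on $H^2$ of norm $O(\eps^2)$. The exponential series in
\eqref{flow} therefore give $\|F\|_{H^2}\lesssim\eps t^{C\eps^2}$. Choose $\eps$
so that $C\eps^2\le\min(\delta,(1-\nu)/3)$. The bounds follow from the algebra
property, the inequality $\delta\le1/4$, and $|F_1|=|W_1|\lesssim\eps$.
\end{proof}

\subsection{Completion of the proof}
We have $\Psi(0)=(S-1)F+iS\mathcal I[(S^{-1}-1)N(F)]$. Lemmas \ref{L:norm} and
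\ref{L:F} give $\|\Psi(0)\|_\X\le C_1\eps$.

Let $y,\tilde y$ lie in the closed ball of radius $2C_1\eps$ in $\X$, and put
$d=y-\tilde y$. By \eqref{prod} and Lemma \ref{L:F}, both $v=F+y$ and
$\tilde v=F+\tilde y$ have first component $O(\eps)$ and second component
$O(\eps t^\delta)$ in the norm $[\,\cdot\,]_t$. Replacing one factor at a time
and using \eqref{prod}, we obtain
\begin{align*}
\|N_1(v)-N_1(\tilde v)\|_{(t)}&\lesssim\eps^2\|d_1\|_{(t)},\\
\|N_2(v)-N_2(\tilde v)\|_{(t)}&\lesssim
\eps^2\big(\|d_2\|_{(t)}+t^\delta\|d_1\|_{(t)}\big).
\end{align*}
Since $\nu_2=\nu_1-\delta$, it follows that
$\|\Psi(y)-\Psi(\tilde y)\|_\X\lesssim\eps^2\|d\|_\X$. So for small $\eps$ the
map $\Psi$ is a contraction of the ball into itself.

Let $y$ be its fixed point. Then $w\in C^1([1,\infty);H^1)^2$ solves \eqref{w}.
Hence $u=U(t)\F^{-1}w$ solves \eqref{NLS}, and $u_j,Ju_j\in C([1,\infty);L^2)$.
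As $u_j-u_{\mathrm{ap},j}=MDy_j$, the estimate \eqref{final} follows from
$y\in\X$ and \eqref{prod}.

It remains to check (i)--(iii). By \eqref{flow},
$|F_j|\ge t^{-C\eps^2}|W_j|$, so
$\|u_{\mathrm{ap},j}\|_\infty\ge t^{-1/2-C\eps^2}\|W_j\|_\infty$. The $L^\infty$
error in \eqref{final} is $O(t^{-3/4})$, which proves (i) when
$W_j\not\equiv0$. If $W_j\equiv0$, then $F_j=0$ and every iterate $\Psi^n(0)$
has zero $j$th component, so $u_j\equiv0$.

For (ii), formula \eqref{Wpm} gives
$\|F_2\|_\infty\lesssim t^{\mu\|W_1\|_\infty^2}\|W_2\|_\infty$. Evaluating the
continuous function $F_2$ at the given maximum point yields a lower bound of the
same order for large $t$. By (i), the same holds for $t^{1/2}\|u_2\|_\infty$.

For (iii), note that $W_++W_-=W_2$, so $\widetilde W_2=t^{-\mu|W_1|^2}W_2$ on
$\R$. The claim follows from \eqref{final} and $\delta\le1/4$. This proves
Theorem \ref{T2}.\qed

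\end{document}
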